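\documentclass[12pt,a4paper]{amsart}
\usepackage{amsopn,amssymb,mathrsfs}

\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\mapping}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\setcomp}[2]{\{{#1}\;|\;\,{#2}\}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\wone}{\omega_1}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\MA}{\ensuremath{\mathrm{MA}_{\omega_1}}}
\newcommand{\half}{{\textstyle\frac{1}{2}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Dual rotund renormability below the continuum]{A characterisation of dual rotund renormability below the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B03; 46B26; 54D30; 03E50; 03E57}
\keywords{Asplund space, Radon-Nikod\'{y}m compact, descriptive
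compact, strictly convex norm, locally uniformly rotund norm, forcing
axioms}

\begin{abstract}
We show that, under the Proper Forcing Axiom, an Asplund space of
density less than the continuum has an equivalent norm with locally
uniformly rotund dual norm if and only if its dual ball contains no
weak$^*$ copy of $[0,\omega_1]$. The same condition characterises the
existence of a strictly convex dual norm. The main step is
topological: Martin's Axiom for $\omega_1$ implies that every
countably tight Radon-Nikod\'{y}m compact of weight $\omega_1$ is
descriptive. The bound on the density is optimal, and an additional
axiom is necessary.
\end{abstract}

\maketitle

\section{Introduction}

We work with real Banach spaces and Hausdorff topologies. The dual
ball $B_{X^*}$ of a Banach space $X$ always carries the weak$^*$
topology, and a {\em copy} of a space is a homeomorphic copy.

\begin{defn}\label{classes}
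Let $K$ be a compact space.
\begin{enumerate}
\item A metric $d$ {\em fragments} $K$ if every non-empty subset of
$K$ has non-empty, relatively open subsets of arbitrarily small
$d$-diameter. We call $K$ {\em fragmentable} if there is such a
metric, and {\em Radon-Nikod\'{y}m (RN) compact} if there is one
which is lower semicontinuous on $K \times K$.
\item A family $\mathscr{H}$ of subsets of $K$ is {\em isolated} if
each point of $\bigcup\mathscr{H}$ has a neighbourhood meeting just
one member of $\mathscr{H}$. We call $K$ {\em descriptive} if it has a
network which is {\em $\sigma$-isolated}, that is, a countable union
of isolated families.
\item We call $K$ {\em countably tight} if every point in the closure
of a set $A \subseteq K$ is in the closure of a countable subset of
$A$.
\end{enumerate}
\end{defn}

A Banach space is Asplund precisely when the dual norm fragments its
dual ball, so these balls are RN compact \cite{namioka}. So are
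scattered compact spaces, which are fragmented by the discrete
metric.

Recall that a norm is {\em strictly convex} if its unit sphere
contains no non-trivial segment, and {\em locally uniformly rotund}
(LUR) if $x_n \to x$ whenever $\|x_n\| = \|x\| = 1$ and $\|x + x_n\|
\to 2$. A dual norm is {\em $w^*$-LUR} if the same hypothesis yields
weak$^*$ convergence. Each of the last two properties implies strict
convexity. If $X$ is separable and Asplund then $X^*$ has an
equivalent dual LUR norm, and $X$ consequently has a Fr\'{e}chet
smooth norm. How far this extends to non-separable Asplund spaces is
one of the central questions of renorming theory; see \cite{dgz} and
\cite{smithsurvey}. The basic counterexample is due to Talagrand
\cite{talagrand}: the dual of the Asplund space $C[0,\wone]$ has no
equivalent strictly convex dual norm. We shall use the following
general facts.

\begin{thm}[{\cite{raja02,raja03} and \cite{ost}}]\label{known}
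Let $X$ be a Banach space and $K$ a compact space.
\begin{enumerate}
\item\label{knownw} The ball $B_{X^*}$ is descriptive if and only if
$X^*$ has an equivalent $w^*$-LUR dual norm. Likewise, $K$ is
descriptive if and only if $C(K)^*$ has such a norm.
\item\label{knownlur} The space $X^*$ has an equivalent dual LUR norm
if and only if $X$ is Asplund and $B_{X^*}$ is descriptive.
\item\label{knowntight} If $X^*$ has an equivalent strictly convex
dual norm then $B_{X^*}$ is countably tight.
\end{enumerate}
\end{thm}

These criteria of Raja, like the characterisation of strictly convex
dual norms for Asplund spaces in \cite{smith19}, ask for a suitable
system of covers. They do not identify what is present in the space
when no such system exists. For linear orders, Smith identified the
obstruction.

\begin{thm}[{\cite{smith08}}]\label{lines}
Every fragmentable, compact, linearly ordered space $K$ is RN
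compact. If such a space contains no copy of $[0,\wone]$ then it is
metrisable.
\end{thm}

Thus, among fragmentable linear orders, Talagrand's example accounts
for every failure of dual rotund renormability. We prove that, under
the Proper Forcing Axiom (PFA), it does so for all Asplund spaces and
all RN compacta below the continuum $\cont$. Recall that $X$ has
Corson's {\em property (C)} if every family of closed convex subsets
of $X$ with empty intersection has a countable subfamily with empty
intersection.

\begin{thm}[PFA]\label{banach}
Let $X$ be an Asplund space of density less than $\cont$. Then the
following are equivalent.
\begin{enumerate}
\item $B_{X^*}$ contains no copy of $[0,\wone]$;
\item $X$ has property (C);
\item $B_{X^*}$ is countably tight;
\item $X^*$ has an equivalent strictly convex dual norm;
\item $X^*$ has an equivalent dual LUR norm.
\end{enumerate}
\end{thm}

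\begin{thm}[PFA]\label{compact}
Let $K$ be an RN compact of weight less than $\cont$. Then the
following are equivalent.
\begin{enumerate}
\item $K$ contains no copy of $[0,\wone]$;
\item $K$ is countably tight;
\item $C(K)^*$ has an equivalent strictly convex dual norm;
\item $K$ is descriptive.
\end{enumerate}
\end{thm}

Here PFA states that, given a proper partial order and $\wone$ dense
subsets, some filter meets them all. Martin's Axiom \MA{} is its
restriction to partial orders with the countable chain condition
(ccc). PFA implies $\cont = \omega_2$, so `less than $\cont$' above
means `at most $\wone$'. We refer to \cite{jech} for these matters.
The heart of both theorems is the next result, which needs only the
weaker axiom. Its proof occupies Sections \ref{traces} and
\ref{masection}.

\begin{thm}[\MA]\label{ma}
Every countably tight RN compact of weight at most $\wone$ is
descriptive.
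\end{thm}

It follows that conditions (3)--(5) of Theorem \ref{banach} are
equivalent under \MA{} for Asplund spaces of density $\wone$. The
stronger axiom enters through the following statement, proved in
Section \ref{copies}, in which the weight is unrestricted.

\begin{prop}[PFA]\label{pfa}
A fragmentable compact space either is countably tight or contains a
copy of $[0,\wone]$.
\end{prop}

The closest antecedent of Theorem \ref{ma} is a theorem of Balogh
\cite{balogh83}, which builds on work of Szentmikl\'{o}ssy
\cite{szent}. It states that, under \MA, every locally countable
subspace of cardinality $\wone$ of a countably tight compact space is
$\sigma$-discrete, that is, a countable union of relatively discrete
sets. The last step of our chain condition argument comes from this
work. The new ingredient replaces local countability, and handles
spaces which are not scattered and have $\cont$ points. Proposition
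\ref{pfa} is a variant of results of Balogh \cite{balogh89} and
Eisworth \cite{eisworth} on perfect preimages of $\wone$, which have
hypotheses on character or tightness, and its proof follows their
approach. The equivalence of (2) and (3) in Theorem \ref{banach} was
proved under PFA, for all Banach spaces, by Mart\'{\i}nez-Cervantes
and Poveda \cite{mcp}. An earlier application of forcing axioms to
the renorming of Asplund spaces of density $\wone$ is the theorem of
Ba\v{c}\'{a}k and H\'{a}jek on the Mazur intersection property
\cite{bacakhajek}.

We record three corollaries. The first applies to spaces of any
density.

\begin{cor}[PFA]\label{alldensities}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is Asplund and $B_{X^*}$ contains no copy of $[0,\wone]$;
\item $X$ is Asplund and has property (C);
\item every closed subspace of $X$ of density less than $\cont$ has
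an equivalent norm whose dual norm is LUR.
\end{enumerate}
\end{cor}

The second, when applied to one-point compactifications of trees,
recovers the theorem of Baumgartner, Malitz and Reinhardt \cite{bmr}
that Aronszajn trees are special under \MA.

\begin{cor}[\MA]\label{scattered}
Let $K$ be a countably tight, scattered compact space of cardinality
$\wone$. Then $K$ is $\sigma$-discrete, $C(K)^*$ has an equivalent
dual LUR norm, and $C(K)$ has an equivalent $C^\infty$-smooth norm.
\end{cor}

For the third, recall that a Banach space is {\em Asplund generated}
if it contains a dense, continuous linear image of an Asplund space.

\begin{cor}[\MA]\label{generated}
Let $X$ be a closed subspace of an Asplund generated space, and
suppose that $X$ has density $\wone$. Then $X^*$ has an equivalent
$w^*$-LUR dual norm if and only if $B_{X^*}$ is countably tight.
\end{cor}

The bound `less than $\cont$' in Theorems \ref{banach} and
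\ref{compact} is the best possible. Let $K$ be the one-point
compactification of Kurepa's tree $\sigma\rat$. This is a scattered
space of weight $\cont$ which is not descriptive, although $C(K)^*$
has a strictly convex dual norm; see \cite{smith09} and \cite[Section
4]{smithsurvey}. The same example shows that some additional axiom is
needed, since its weight is $\wone$ under the Continuum Hypothesis.
In particular, it is independent of ZFC whether (4) implies (5) in
Theorem \ref{banach} for Asplund spaces of density $\wone$. Nor can
we omit the RN hypothesis in Theorem \ref{compact}. Splitting $\wone$
points of $[0,1]$ produces a first countable, compact linear order
$K$ of weight $\wone$, and $C(K)^*$ has no strictly convex dual norm
by \cite{smith08}. We do not know whether Martin's Axiom yields
Theorem \ref{ma} for all weights less than $\cont$ when $\cont >
\omega_2$.

Before turning to the main argument, we dispose of the implications
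in Theorem \ref{banach} that hold in ZFC for every Banach space. We
need a theorem of Pol \cite{pol}: $X$ has property (C) if and only if
each point in the weak$^*$ closure of a set $A \subseteq B_{X^*}$
lies in the weak$^*$ closed convex hull of a countable subset of $A$.

\begin{proof}[Proof of Theorem \ref{banach},
(5) $\Rightarrow$ (4) $\Rightarrow$ (3) $\Rightarrow$ (2) $\Rightarrow$ (1)]
The first implication is trivial, the second is Theorem \ref{known},
part (\ref{knowntight}), and the third follows from Pol's theorem.
For the last, suppose that $X$ has property (C) and that $\alpha
\mapsto x^*_\alpha$ embeds $[0,\wone]$ in $B_{X^*}$. By Pol's
theorem, there are countable ordinals $\gamma_0 < \gamma_1 < \dots$
such that, for every $n$, the point $x^*_{\wone}$ lies in the
weak$^*$ closed convex hull of
$$
A_n \;=\; \setcomp{x^*_\alpha}{\gamma_n < \alpha \leq \gamma_{n+1}}.
$$
Put $\delta = \sup_n \gamma_n$. Every weak$^*$ closed, convex
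neighbourhood of $x^*_\delta$ includes $A_n$ for large $n$, and so
contains $x^*_{\wone}$. Hence $x^*_\delta = x^*_{\wone}$, which is a
contradiction.
\end{proof}

\section{Traces of points in fragmentable compacta}\label{traces}

Suppose that we try to build discrete subsets of a scattered compact
space by finite approximations, each consisting of finitely many
points together with neighbourhoods that separate them. Let $z$ be
the only non-isolated point of a compact set $\{z\} \cup
\setcomp{x_\xi}{\xi < \wone}$. If the $\xi$th approximation contains
$x_\xi$, and also a neighbourhood which omits $x_\xi$ but contains
$z$, then it conflicts with all but finitely many of the others. To
prevent this, the neighbourhood should have been required to omit $z$
as well. This difficulty disappears when the neighbourhoods are
countable. In general, we shall attach to each point a small set, its
trace, which anticipates limits such as $z$. No additional axioms are
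used in this section.

Fix a non-empty compact space $K$ of weight at most $\wone$, a metric
$d$ which fragments $K$, and $\varepsilon > 0$. Fix also a base for
$K$ of cardinality at most $\wone$. Given $n \geq 0$, we define
closed sets $K_\alpha$ in the usual way (cf.\ \cite{ribarska}). Let
$K_0 = K$, and take intersections at limit stages. If $K_\alpha$ is
non-empty, choose a basic open set $U_\alpha$ such that $K_\alpha
\cap U_\alpha$ is non-empty and has $d$-diameter less than
$2^{-n}\varepsilon$, and put $K_{\alpha+1} = K_\alpha \setminus
U_\alpha$. The sets $U_\alpha$ are distinct, so the process stops
before $\omega_2$. Write $\rho_n(x) = \alpha$ if $x \in K_\alpha
\setminus K_{\alpha+1}$. Then $\rho_n$ takes at most $\wone$ values,
and each set $\{\rho_n \geq \alpha\} = K_\alpha$ is closed. Define
$$
\rho \;=\; \rho_0 \qquad\mbox{and}\qquad \tau_n(x) \;=\;
(\rho_0(x),\ldots,\rho_n(x)).
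$$
We order the values of $\tau_n$ lexicographically; this is a well
ordering. The map $\tau_n$ takes at most $\wone$ values, and its
fibres have $d$-diameter less than $2^{-n}\varepsilon$.

We have $\tau_n \leq \tau_n(x)$ on the open neighbourhood
$\bigcap_{k \leq n}\{\rho_k \leq \rho_k(x)\}$ of $x$. Therefore all
sets of the form $\{\tau_n \leq a\}$ or $\{\tau_n < a\}$ are open,
and $\tau_n$ attains a maximum on every non-empty closed set $F$. The
subsets of $F$ on which these maxima are attained are closed, and
they decrease with $n$, their diameters tending to $0$. So there is a
unique point $s(F) \in F$ satisfying
$$
\tau_n(s(F)) \;=\; \max \tau_n(F) \qquad\mbox{for all } n.
$$
By uniqueness, $s(F') = s(F)$ whenever $F'$ is closed and $s(F) \in
F' \subseteq F$. Selectors of this kind go back to Ghoussoub, Maurey
and Schachermayer \cite{gms}. The retractions which we now obtain
from $s$ are a topological counterpart of the Fabian-Godefroy
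projectional resolution in the dual of an Asplund space
\cite{fabiangodefroy}.

Regard $K$ as a subspace of $[0,1]^{\wone}$ and, for $t \leq \wone$,
let $\mapping{\pi_t}{K}{[0,1]^t}$ be the projection onto the
coordinates below $t$.

\begin{defn}
For $x \in K$ and $t \leq \wone$, put
$$
r_t(x) \;=\; s(\setcomp{y \in K}{\pi_t(y) = \pi_t(x)}).
$$
The {\em trace} of $x$ is the set $T(x) = \setcomp{r_t(x)}{t \leq
\wone}$.
\end{defn}

The maps $r_t$ need not be continuous. The following properties are
enough for us.

\begin{lem}\label{tracebasic}
Let $x \in K$.
\begin{enumerate}
\item\label{above} We have $x \in T(x)$, and $\rho(u) \geq \rho(x)$
for all $u \in T(x)$.
\item\label{finite} The set $\tau_n(T(x))$ is finite for every $n$.
\item\label{transitive} If $u \in T(x)$ then $T(u) \subseteq T(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $r_{\wone}(x) = x$. The fibre of $\pi_t$ through $x$ shrinks
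as $t$ increases, so $\tau_n(r_t(x))$ is a non-increasing function of
$t$. Its values lie in a well ordered set, so there are only finitely
many of them. This proves (1) and (2).

For (3), let $u = r_t(x)$. If $t' \leq t$ then $\pi_{t'}(u) =
\pi_{t'}(x)$, whence $r_{t'}(u) = r_{t'}(x)$. If $t' > t$ then the
fibre of $\pi_{t'}$ through $u$ is a closed subset of the fibre of
$\pi_t$ through $x$, and contains the selected point $u$ of the
latter. Hence $r_{t'}(u) = u$.
\end{proof}

Let $(u_\xi)_{\xi \in I}$ be a family in a compact space, where $I
\subseteq \wone$ is uncountable. Repetitions are allowed. We call $y$
a {\em condensation point} of the family if every neighbourhood of
$y$ contains $u_\xi$ for uncountably many $\xi$. By compactness, a
closed set which contains $u_\xi$ for uncountably many $\xi$ contains
a condensation point. The next result is the reason for introducing
traces.

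\begin{prop}\label{anticipate}
Let $(u_\xi)_{\xi \in I}$ be a family in $K$, where $I \subseteq
\wone$ is uncountable, and let $n \geq 0$. Then there is an
uncountable set $J \subseteq I$ such that
$$
\tau_n(y) \in \tau_n(T(u_\eta))
$$
for every condensation point $y$ of $(u_\xi)_{\xi \in J}$ and every
$\eta \in J$.
\end{prop}

\begin{proof}
Let $a$ be the least value of $\tau_n$ at a condensation point of
$(u_\xi)_{\xi \in I}$, and let it be attained at $y_0$. Since
$\{\tau_n \leq a\}$ is open, it includes a closed neighbourhood $B$
of $y_0$ in $K$ that is determined by finitely many coordinates. Take
$t < \wone$ above these coordinates, so that $B$ is a union of fibres
of $\pi_t$. Consider the set
$$
G \;=\; \setcomp{u \in K}{\tau_n(r_t(u)) < a} \;=\; \setcomp{u \in
K}{\pi_t(u) \notin \pi_t(\{\tau_n \geq a\})}.
$$
It is the preimage of an open subset of the metrisable space
$[0,1]^t$, so it is a countable union of closed sets. Also, $\tau_n <
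a$ on $G$, so $G$ contains no condensation point of $(u_\xi)_{\xi \in
I}$. It follows that $u_\xi \in G$ for only countably many $\xi$, and
therefore
$$
J \;=\; \setcomp{\xi \in I}{u_\xi \in B \setminus G}
$$
is uncountable. If $\eta \in J$ then $r_t(u_\eta) \in B$ and $u_\eta
\notin G$, so $\tau_n(r_t(u_\eta)) = a$. If $y$ is a condensation
point of $(u_\xi)_{\xi \in J}$ then $y \in B$, so $\tau_n(y) \leq a$,
and equality holds by the minimality of $a$.
\end{proof}

Note that the conclusion remains valid when $J$ is replaced by any
uncountable subset.

\section{Radon-Nikod\'{y}m compacta and Martin's Axiom}\label{masection}

We keep the notation of Section \ref{traces}, and assume in addition
that $d$ is lower semicontinuous. Let $f \in C(K)$ and $\theta > 0$.
Then $d$ is bounded away from $0$ on the compact set of pairs $(u,v)$
satisfying $|f(u) - f(v)| \geq \theta$. Consequently, for all
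sufficiently large $n$,
\begin{equation}\label{uniform}
\tau_n(u) = \tau_n(v) \quad\mbox{implies}\quad |f(u) - f(v)| <
\theta.
\end{equation}
It is for the sake of this uniformity that we need $K$ to be RN
compact, rather than just fragmentable.

For each $x \in K$, the set $\{\rho > \rho(x)\}$ is closed and does
not contain $x$. Choose a continuous function
$\mapping{f_x}{K}{[0,1]}$ which vanishes on this set and satisfies
$f_x(x) = 1$. For $x,y \in K$, put
$$
\lambda(x,y) \;=\; \sup\setcomp{f_x(u)}{u \in T(y)}.
$$

\begin{defn}
A set $S \subseteq K$ is {\em sparse} if $\lambda(x,y) < \half$
whenever $x,y \in S$ and $\rho(x) \neq \rho(y)$. Let $\mathbb{P}$
consist of the finite sets $p \subseteq K \times \nat$ such that
$\setcomp{x}{(x,c) \in p}$ is sparse for every $c \in \nat$. We order
$\mathbb{P}$ by reverse inclusion.
\end{defn}

The following proposition is a theorem of ZFC. Its proof uses
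Malykhin's theorem that finite products of countably tight compact
spaces are countably tight \cite{malykhin}.

\begin{prop}\label{ccc}
If $K$ is countably tight then $\mathbb{P}$ is ccc.
\end{prop}

\begin{proof}
Suppose that $p_\xi$, $\xi < \wone$, are pairwise incompatible, so
that $p_\xi \cup p_\eta \notin \mathbb{P}$ whenever $\xi \neq \eta$.
We pass several times to an uncountable subfamily, which we always
reindex by $\wone$ in increasing order. First, we may suppose that
$$
p_\xi \;=\; \setcomp{(x^i_\xi,c_i)}{1 \leq i \leq m},
$$
where $m$ and $c_1,\ldots,c_m$ do not depend on $\xi$. Write
$f^i_\xi$ for the function $f_x$ associated with $x = x^i_\xi$. Next,
we may suppose that there are a rational $\theta \in (0,\frac16)$ and
integers $n$ and $l$ such that the following hold for all $i,j \leq
m$.
\begin{enumerate}
\item[(a)] The map $\xi \mapsto \rho(x^i_\xi)$ is either constant or
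strictly increasing.
\item[(b)] The equality $\rho(x^i_\xi) = \rho(x^j_\xi)$ holds either
for all $\xi$ or for none.
\item[(c)] If $c_i = c_j$ and $\rho(x^i_\xi) \neq \rho(x^j_\xi)$ then
$\lambda(x^j_\xi,x^i_\xi) < \half - 3\theta$.
\item[(d)] Each function $f^j_\xi$ satisfies (\ref{uniform}) for this
$n$ and $\theta$.
\item[(e)] Each set $\tau_n(T(x^i_\xi))$ has at most $l$ elements.
\end{enumerate}
Indeed, (a) can be arranged for any $\wone$-sequence of ordinals. For
the rest, we stabilise in turn the pattern of equalities in (b), the
number $\theta$, the number $n$ and, using Lemma \ref{tracebasic},
part (\ref{finite}), the number $l$. There are only countably many
possibilities at each step.

By (e), we can choose points $u^{ik}_\xi \in T(x^i_\xi)$, $1 \leq k
\leq l$, at which $\tau_n$ takes all of its values on $T(x^i_\xi)$.
Applying Proposition \ref{anticipate} to each of the $ml$ families
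$(u^{ik}_\xi)_\xi$ in turn, and using Lemma \ref{tracebasic}, part
(\ref{transitive}), we may suppose finally that
\begin{enumerate}
\item[(f)] if $y$ is a condensation point of $(u^{ik}_\xi)_{\xi <
\wone}$ then $\tau_n(y) \in \tau_n(T(x^i_\eta))$ for all $\eta <
\wone$.
\end{enumerate}

Let $R$ be the set of pairs $(i,j)$ such that $c_i = c_j$ and
$\rho(x^i_\xi) \neq \rho(x^j_\eta)$ for some $\xi,\eta < \wone$.
Given distinct $\xi$ and $\eta$, both $p_\xi$ and $p_\eta$ belong to
$\mathbb{P}$ but their union does not. Hence there is $(i,j) \in R$
satisfying
\begin{equation}\label{clash}
\lambda(x^j_\eta,x^i_\xi) \geq \half \qquad\mbox{or}\qquad
\lambda(x^j_\xi,x^i_\eta) \geq \half.
\end{equation}
In particular, $R$ is non-empty. Consider the points $u_\xi =
(u^{ik}_\xi)_{i \leq m,\,k \leq l}$ of $K^{ml}$, and the continuous
functions on $K^{ml}$ given by
$$
\Phi_\eta(v) \;=\; \max\setcomp{f^j_\eta(v^{ik})}{(i,j) \in R \mbox{
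and } k \leq l}.
$$
By (\ref{clash}), (d) and the choice of the points $u^{ik}_\xi$, we
have
\begin{equation}\label{either}
\max\{\Phi_\eta(u_\xi),\Phi_\xi(u_\eta)\} \;\geq\; \half - \theta
\qquad\mbox{whenever } \xi \neq \eta.
\end{equation}

We claim that if $v$ is a condensation point of $(u_\xi)_{\xi <
\wone}$ then
\begin{equation}\label{limit}
\Phi_\eta(v) \;<\; \half - 2\theta \qquad\mbox{for all } \eta <
\wone.
\end{equation}
Fix $\eta$, $(i,j) \in R$ and $k \leq l$, and observe that $v^{ik}$
is a condensation point of $(u^{ik}_\xi)_{\xi < \wone}$. Suppose
first that $\rho(x^i_\eta) \neq \rho(x^j_\eta)$. By (f), there is $w
\in T(x^i_\eta)$ with $\tau_n(w) = \tau_n(v^{ik})$. From (d) and (c)
we obtain
$$
f^j_\eta(v^{ik}) \;<\; f^j_\eta(w) + \theta \;\leq\;
\lambda(x^j_\eta,x^i_\eta) + \theta \;<\; \half - 2\theta.
$$
Suppose instead that $\rho(x^i_\eta) = \rho(x^j_\eta)$. By (b), we
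have $\rho(x^i_\xi) = \rho(x^j_\xi)$ for all $\xi$. This common value
is not constant, because $(i,j) \in R$, so by (a) it is strictly
increasing. For $\xi > \eta$, Lemma \ref{tracebasic}, part
(\ref{above}), gives
$$
\rho(u^{ik}_\xi) \;\geq\; \rho(x^i_\xi) \;>\; \rho(x^j_\eta),
$$
and thus $f^j_\eta(u^{ik}_\xi) = 0$. Therefore $f^j_\eta(v^{ik}) =
0$. This proves the claim.

By (\ref{limit}), each closed set $\{\Phi_\eta \geq \half - \theta\}$
contains $u_\xi$ for only countably many $\xi$. Hence we can
construct by recursion an uncountable set $J \subseteq \wone$ such
that $\Phi_\xi(u_\eta) < \half - \theta$ whenever $\xi,\eta \in J$
and $\xi < \eta$. For such $\xi$ and $\eta$, (\ref{either}) yields
$\Phi_\eta(u_\xi) \geq \half - \theta$. Now let $v$ be a condensation
point of $(u_\xi)_{\xi \in J}$. As $K^{ml}$ is countably tight, there
is $\eta \in J$ such that $v$ lies in the closure of
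$\setcomp{u_\xi}{\xi \in J \mbox{ and } \xi < \eta}$. Then
$\Phi_\eta(v) \geq \half - \theta$, contrary to (\ref{limit}).
\end{proof}

The axiom \MA{} lets us cover only $\wone$ points by countably many
sparse sets. A second use of (\ref{uniform}) takes care of the
remaining points.

\begin{prop}[\MA]\label{cover}
If $K$ is countably tight then it is covered by a $\sigma$-isolated
family of sets of $d$-diameter less than $\varepsilon$.
\end{prop}

\begin{proof}
Let $A_n$ be the set of $x \in K$ such that $f_x$ satisfies
(\ref{uniform}) for $n$ and $\theta = \frac18$. Then $K = \bigcup_n
A_n$. Choose $D_n \subseteq A_n$, of cardinality at most $\wone$,
with $\tau_n(D_n) = \tau_n(A_n)$, and put $D = \bigcup_n D_n$. For $x
\in D$, the set
$$
\setcomp{p \in \mathbb{P}}{(x,c) \in p \mbox{ for some } c \in \nat}
$$
is dense, because we may add $(x,c)$ to a condition in which $c$ does
not occur. By Proposition \ref{ccc} and \MA, some filter $\mathscr{G}$
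meets all of these sets. Then the sets $S_c = \setcomp{x}{(x,c) \in
\bigcup\mathscr{G}}$, $c \in \nat$, are sparse and cover $D$. Define
$$
H_{n,c,\alpha} \;=\; \setcomp{y \in K}{\tau_n(y) = \tau_n(x) \mbox{
for some } x \in D_n \cap S_c \mbox{ with } \rho(x) = \alpha}.
$$
These sets cover $K$. Since $\rho$ is the first coordinate of
$\tau_n$, we have $H_{n,c,\alpha} \subseteq \rho^{-1}(\alpha)$, so
their diameters are less than $\varepsilon$.

It remains to check that, for fixed $n$ and $c$, the sets
$H_{n,c,\alpha}$ form an isolated family. Let $y \in H_{n,c,\alpha}$,
as witnessed by $x$. Since $x \in A_n$, we have $f_x(y) > \frac78$,
so $U = \{f_x > \frac34\}$ is a neighbourhood of $y$. Suppose that
$y' \in U \cap H_{n,c,\alpha'}$, as witnessed by $x'$. Using $x \in
A_n$ again, we find that
$$
\lambda(x,x') \;\geq\; f_x(x') \;>\; f_x(y') - {\textstyle\frac18}
\;>\; \half.
$$
Both $x$ and $x'$ belong to the sparse set $S_c$, so $\alpha' =
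\rho(x') = \rho(x) = \alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ma}]
Let $d$ be a lower semicontinuous metric fragmenting $K$. Apply
Proposition \ref{cover} with $\varepsilon = 1,\frac12,\frac13,\ldots$
and let $\mathscr{H}$ be the union of the resulting families, which
is $\sigma$-isolated. If $U$ is open and $x \in U$ then $d(x,\cdot)$
is bounded away from $0$ on the compact set $K \setminus U$. Hence $x
\in H \subseteq U$ for some $H \in \mathscr{H}$, and $\mathscr{H}$ is
a network.
\end{proof}

\section{Copies of $[0,\wone]$ and dual norms}\label{copies}

We prove Proposition \ref{pfa} by Todor\v{c}evi\'{c}'s method of
elementary submodels as side conditions \cite{todorcevic}. In this
section, $K$ is a fragmentable compact space, of any weight, which is
not countably tight. Fragmentability is used only to select
$G_\delta$ points. Given a non-empty closed set $C \subseteq K$,
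choose open sets $W_n(C)$ such that $\closure{W_{n+1}(C)} \subseteq
W_n(C)$, and $C \cap W_n(C)$ is non-empty and has diameter less than
$2^{-n}$. Then there is a point $g(C)$ satisfying
\begin{equation}\label{gdelta}
C \cap \bigcap_n W_n(C) \;=\; C \cap \bigcap_n \closure{W_n(C)} \;=\;
\{g(C)\}.
\end{equation}

For $A \subseteq K$, let $[A]$ be the union of the closures of the
countable subsets of $A$, and call $A$ {\em $\omega$-closed} if $[A]
= A$. The set $[A]$ is always $\omega$-closed. As $K$ is not
countably tight, there are an $\omega$-closed set $Y$ and a point $w
\in \closure{Y} \setminus Y$. Let $\mathscr{F}$ be a maximal family
of $\omega$-closed subsets of $Y$ which has the finite intersection
property and contains $Y \cap V$ for each closed neighbourhood $V$ of
$w$. Then $Y \in \mathscr{F}$, the intersection $\bigcap\mathscr{F}$
is empty, and $\mathscr{F}$ is closed under finite intersections.
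Call $A \subseteq Y$ {\em large} if it meets every member of
$\mathscr{F}$. By maximality, $[A] \in \mathscr{F}$ whenever $A$ is
large.

Fix a sufficiently large regular cardinal $\chi$. By a {\em model} we
mean a countable elementary submodel $M$ of $H(\chi)$ which contains
$K$, its topology, $Y$, $\mathscr{F}$ and $g$. Its {\em height} is
the ordinal $\delta_M = M \cap \wone$. If $N$ and $M$ are models and
$N \in M$, then $N \subseteq M$ and $\delta_N < \delta_M$. Define
$$
K_M \;=\; \bigcap_{F \in \mathscr{F} \cap M} \closure{F \cap M}
\qquad\mbox{and}\qquad x_M \;=\; g(K_M).
$$
The set $K_M$ is non-empty by elementarity and compactness. As $M$ is
countable and the members of $\mathscr{F}$ are $\omega$-closed, we
have $x_M \in F$ for all $F \in \mathscr{F} \cap M$.

\begin{lem}\label{models}
Let $M$ be a model, and let $A \in M$ be a subset of $Y$.
\begin{enumerate}
\item\label{islarge} If $x_M \in A$ then $A$ is large.
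\item\label{inclosure} If $A$ is large then $x_M \in \closure{A \cap
M}$.
\item\label{distinct} If $N \in M$ is a model then $x_N \in M$ and
$x_N \neq x_M$.
\end{enumerate}
\end{lem}

\begin{proof}
If $A$ is not large then it misses some $F \in \mathscr{F} \cap M$,
and $x_M \in F$. This gives (1). If $A$ is large then $[A] \in
\mathscr{F} \cap M$, so $x_M \in \closure{[A] \cap M}$. By
elementarity, each point of $[A] \cap M$ is in the closure of a
countable subset of $A$ which belongs to $M$, and so is included in
$M$. This gives (2). In (3), the point $x_N$ is definable from
elements of $M$. Since $\bigcap\mathscr{F}$ is empty, some $F \in
\mathscr{F} \cap M$ omits $x_N$, whereas $x_M \in F$.
\end{proof}

A {\em promise} is a quadruple $(\gamma,\gamma',W,F)$, where $\gamma
< \gamma' < \wone$, the set $W \subseteq K$ is open (possibly empty)
and $F \in \mathscr{F}$. A model $N$ {\em keeps} this promise if
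$$
\gamma < \delta_N \leq \gamma' \quad\mbox{implies}\quad x_N \in W
\mbox{ and } F \in N.
$$
Let $\mathbb{S}$ consist of the pairs $p =
(\mathscr{N}_p,\mathscr{S}_p)$, where $\mathscr{N}_p$ is a finite set
of models, linearly ordered by $\in$, and $\mathscr{S}_p$ is a finite
set of promises, each of which is kept by every member of
$\mathscr{N}_p$. We order $\mathbb{S}$ by reverse inclusion in both
coordinates.

\begin{lem}\label{proper}
The partial order $\mathbb{S}$ is proper.
\end{lem}

\begin{proof}
Let $M^*$ be a countable elementary submodel of some much larger
$H(\chi^*)$, containing $\mathbb{S}$, $H(\chi)$ and the objects fixed
above, and let $p \in \mathbb{S} \cap M^*$. Then $M = M^* \cap
H(\chi)$ is a model and $p \in M$. Put $\delta = \delta_M$. The
ordinals in the promises of $p$ are less than $\delta$, so $q =
(\mathscr{N}_p \cup \{M\},\mathscr{S}_p)$ is a condition extending
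$p$. We show that $q$ is $M^*$-generic. Let $\mathscr{D} \in M^*$ be
dense, and let $r \in \mathscr{D}$ extend $q$. We have to find $r'
\in \mathscr{D} \cap M^*$ which is compatible with $r$.

Put $\mathscr{N} = \mathscr{N}_r \cap M$, and list the other models
of $r$ as $M = M_1 \in \dots \in M_k$. Call a promise
$(\gamma,\gamma',W,F)$ of $r$ {\em active} if $\gamma < \delta \leq
\gamma'$. Let $W^*$ be the intersection of the open sets in the
active promises (or $K$, if there are none), and let $\mathscr{E}$
consist of the sets $F$ in these promises. Since $M$ keeps them,
$W^*$ is a neighbourhood of $x_M$ and $\mathscr{E} \in M$. Take
$\beta < \delta$ greater than all the ordinals below $\delta$ which
occur in promises of $r$. Then $b = (\mathscr{N},\mathscr{E},\beta)
\in M$.

Let $Z_k \subseteq Y^k$ consist of the tuples
$(x_{N_1},\ldots,x_{N_k})$, where $b \in N_1 \in \dots \in N_k$ are
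such that
$$
\mathscr{N} \cup \{N_1,\ldots,N_k\} \;=\; \mathscr{N}_{r'}
\qquad\mbox{for some } r' \in \mathscr{D}.
$$
This set belongs to $M^* \cap H(\chi) = M$. For $i = k-1,\ldots,0$,
define
$$
Z_i \;=\; \setcomp{z \in Y^i}{\mbox{the set of $y \in Y$ with } (z,y)
\in Z_{i+1} \mbox{ is large}}.
$$
These sets belong to $M$ as well. The condition $r$ witnesses that
$(x_{M_1},\ldots,x_{M_k}) \in Z_k$. For $i < k$, both $Z_{i+1}$ and
$(x_{M_1},\ldots,x_{M_i})$ belong to $M_{i+1}$. Hence, by downward
induction and Lemma \ref{models}, part (\ref{islarge}), we have
$(x_{M_1},\ldots,x_{M_i}) \in Z_i$ for every $i$. In particular,
$Z_0$ contains the empty tuple. Now Lemma \ref{models}, part
(\ref{inclosure}), allows us to choose successively $y_1,\ldots,y_k
\in W^* \cap M$ such that $(y_1,\ldots,y_i) \in Z_i$ for every $i$.
By elementarity, there are witnesses $r',N_1,\ldots,N_k \in M^*$ to
the fact that $(y_1,\ldots,y_k) \in Z_k$. They all belong to $M$.

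We check that $(\mathscr{N}_r \cup \mathscr{N}_{r'},\mathscr{S}_r
\cup \mathscr{S}_{r'})$ is a condition. Its models form a chain, in
which the $N_i$ lie above $\mathscr{N}$ and below $M$. The promises
of $r'$ involve only ordinals less than $\delta$, so the $M_i$ keep
them vacuously. Finally, let $(\gamma,\gamma',W,F)$ be a promise of
$r$ with $\gamma < \delta_{N_i} \leq \gamma'$. Since $\beta <
\delta_{N_i} < \delta$, this promise is active. Thus $x_{N_i} = y_i
\in W^* \subseteq W$ and $F \in \mathscr{E} \subseteq N_i$, as
required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pfa}]
Let $K$ and $\mathbb{S}$ be as above. For each model $M$, fix an
enumeration $(F_{M,n})_n$ of $\mathscr{F} \cap M$. Given $0 < \delta
< \wone$ and $n \in \nat$, let $\mathscr{D}_{\delta,n}$ consist of
those $p$ for which there is $\gamma < \delta$ such that either
\begin{enumerate}
\item[(i)] $(\gamma,\delta,\varnothing,Y) \in \mathscr{S}_p$, or
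\item[(ii)] $(\gamma,\delta,W_n(K_M),F_{M,n}) \in \mathscr{S}_p$ for
some $M \in \mathscr{N}_p$ of height $\delta$.
\end{enumerate}
This set is dense. Indeed, given $p$, take $\gamma < \delta$ such
that no model of $p$ has height strictly between $\gamma$ and
$\delta$. We can add the promise in (ii) if $p$ has a model of height
$\delta$, and the one in (i) otherwise. The set of conditions
containing a model of height greater than $\delta$ is also dense,
since we can add to $p$ any model containing $p$ and $\delta$.

By Lemma \ref{proper} and PFA, some filter meets all of these sets.
The models appearing in the filter form an $\in$-chain $\mathscr{M}$,
and they keep all the promises appearing in it. The set $C$ of their
heights is unbounded in $\wone$. Define $\mapping{h}{C}{K}$ by
$h(\delta_M) = x_M$ for $M \in \mathscr{M}$. This map is injective by
Lemma \ref{models}, part (\ref{distinct}).

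Let $\delta < \wone$ be a limit point of $C$. Then (i) cannot hold
for any condition in the filter, so $\delta = \delta_M$ for some $M
\in \mathscr{M}$. Moreover, for each $n$, there is $\gamma < \delta$
such that
$$
x_N \in W_n(K_M) \cap F_{M,n} \cap M
$$
whenever $N \in \mathscr{M}$ and $\gamma < \delta_N < \delta$. Here
we use the facts that $F_{M,n} \in N$ and $N \in M$. So every cluster
point of $h(\alpha)$, as $\alpha$ increases to $\delta$ through $C$,
belongs to $K_M \cap \bigcap_n \closure{W_n(K_M)}$. By
(\ref{gdelta}), this set is $\{x_M\}$. It follows that $C$ is closed
and, by compactness, that $h$ is continuous.

We may identify $C$ with $[0,\wone)$, whose Stone-\v{C}ech
compactification is $[0,\wone]$. The continuous extension of $h$ to
$[0,\wone]$ is injective on some final segment $[\gamma,\wone]$ with
$\gamma < \wone$. The image of this segment is a copy of $[0,\wone]$.
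\end{proof}

We can now complete the proofs of the results stated in the
introduction.

\begin{proof}[Proof of Theorem \ref{banach}, (1) $\Rightarrow$ (5)]
The ball $B_{X^*}$ is RN compact and has weight at most $\wone$. It
is countably tight by Proposition \ref{pfa}, and so descriptive by
Theorem \ref{ma}. The conclusion follows from Theorem \ref{known},
part (\ref{knownlur}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Proposition \ref{pfa} gives (1) $\Rightarrow$ (2), Theorem \ref{ma}
gives (2) $\Rightarrow$ (4), and Theorem \ref{known}, part
(\ref{knownw}), gives (4) $\Rightarrow$ (3). If (3) holds then
$B_{C(K)^*}$ is countably tight. This ball contains a copy of $K$,
while $[0,\wone]$ is not countably tight, so (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alldensities}]
The implication (1) $\Rightarrow$ (2) follows from Proposition
\ref{pfa} and Pol's theorem. Both properties in (2) pass to closed
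subspaces, so Theorem \ref{banach} gives (2) $\Rightarrow$ (3). Now
assume (3). Every separable subspace of $X$ is Asplund, so $X$ is
Asplund. If $B_{X^*}$ contained a copy of $[0,\wone]$ then some
closed subspace $E$ of density $\wone$ would separate the points of
this copy. Restriction to $E$ would embed the copy in $B_{E^*}$,
contrary to Theorem \ref{banach}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scattered}]
The weight of a compact space does not exceed its cardinality.
Proposition \ref{cover}, applied to the discrete metric with
$\varepsilon = 1$, shows that $K$ is $\sigma$-discrete, and hence
descriptive. Since $C(K)$ is Asplund, parts (\ref{knownw}) and
(\ref{knownlur}) of Theorem \ref{known} provide a dual LUR norm on
$C(K)^*$. By the theorem of H\'{a}jek and Haydon \cite{hajekhaydon},
every space $C(K)$ with such a dual norm has an equivalent
$C^\infty$-smooth norm.
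\end{proof}

\begin{proof}[Proof of Corollary \ref{generated}]
The dual ball of an Asplund generated space is RN compact
\cite{namioka}, so $B_{X^*}$ is a continuous image of an RN compact.
Avil\'{e}s \cite{aviles} proved that such an image is RN compact if
its weight is less than the bounding number $\mathfrak{b}$, and \MA{}
implies $\wone < \mathfrak{b}$. The result now follows from Theorems
\ref{ma} and \ref{known}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aviles} A.\ Avil\'{e}s, {\em Radon-Nikod\'{y}m compact
spaces of low weight and Banach spaces}, Studia Math.\ \textbf{166}
(2005), 71--82.

\bibitem{bacakhajek} M.\ Ba\v{c}\'{a}k and P.\ H\'{a}jek, {\em Mazur
intersection property for Asplund spaces}, J.\ Funct.\ Anal.\
\textbf{255} (2008), 2090--2094.

\bibitem{balogh83} Z.\ Balogh, {\em Locally nice spaces under
Martin's axiom}, Comment.\ Math.\ Univ.\ Carolin.\ \textbf{24}
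(1983), 63--87.

\bibitem{balogh89} Z.\ Balogh, {\em On compact Hausdorff spaces of
countable tightness}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{105} (1989),
755--764.

\bibitem{bmr} J.\ Baumgartner, J.\ Malitz and W.\ Reinhardt, {\em
Embedding trees in the rationals}, Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\
\textbf{67} (1970), 1748--1753.

\bibitem{dgz} R.\ Deville, G.\ Godefroy and V.\ Zizler, {\em
Smoothness and renormings in Banach spaces}, Longman, Harlow, 1993.

\bibitem{eisworth} T.\ Eisworth, {\em On perfect pre-images of
$\omega_1$}, Topology Appl.\ \textbf{125} (2002), 263--278.

\bibitem{fabiangodefroy} M.\ Fabian and G.\ Godefroy, {\em The dual
of every Asplund space admits a projectional resolution of the
identity}, Studia Math.\ \textbf{91} (1988), 141--151.

\bibitem{gms} N.\ Ghoussoub, B.\ Maurey and W.\ Schachermayer, {\em
Slicings, selections and their applications}, Canad.\ J.\ Math.\
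\textbf{44} (1992), 483--504.

\bibitem{hajekhaydon} P.\ H\'{a}jek and R.\ Haydon, {\em Smooth norms
and approximation in Banach spaces of the type $C(K)$}, Q.\ J.\
Math.\ \textbf{58} (2007), 221--228.

\bibitem{jech} T.\ Jech, {\em Set theory}, 3rd ed., Springer, Berlin,
2003.

\bibitem{malykhin} V.\ I.\ Malykhin, {\em On tightness and Suslin
number in $\exp X$ and in a product of spaces}, Soviet Math.\ Dokl.\
\textbf{13} (1972), 496--499.

\bibitem{mcp} G.\ Mart\'{\i}nez-Cervantes and A.\ Poveda, {\em On the
property (C) of Corson and other sequential properties of Banach
spaces}, arXiv:2303.02122.

\bibitem{namioka} I.\ Namioka, {\em Radon-Nikod\'{y}m compact spaces
and fragmentability}, Mathematika \textbf{34} (1987), 258--281.

\bibitem{ost} J.\ Orihuela, R.\ J.\ Smith and S.\ Troyanski, {\em
Strictly convex norms and topology}, Proc.\ London Math.\ Soc.\
\textbf{104} (2012), 197--222.

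\bibitem{pol} R.\ Pol, {\em On a question of H.\ H.\ Corson and some
related problems}, Fund.\ Math.\ \textbf{109} (1980), 143--154.

\bibitem{raja02} M.\ Raja, {\em On dual locally uniformly rotund
norms}, Israel J.\ Math.\ \textbf{129} (2002), 77--91.

\bibitem{raja03} M.\ Raja, {\em Weak$^*$ locally uniformly rotund
norms and descriptive compacta}, J.\ Funct.\ Anal.\ \textbf{197}
(2003), 1--13.

\bibitem{ribarska} N.\ K.\ Ribarska, {\em Internal characterization
of fragmentable spaces}, Mathematika \textbf{34} (1987), 243--257.

\bibitem{smith08} R.\ J.\ Smith, {\em A characterisation of compact,
fragmentable linear orders}, arXiv preprint, November 2008.

\bibitem{smith09} R.\ J.\ Smith, {\em Gruenhage compacta and strictly
convex dual norms}, J.\ Math.\ Anal.\ Appl.\ \textbf{350} (2009),
745--757.

\bibitem{smith19} R.\ J.\ Smith, {\em A topological characterization
of dual strict convexity in Asplund spaces}, arXiv:1909.00678.

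\bibitem{smithsurvey} R.\ J.\ Smith, {\em Gruenhage spaces and their
influence on Banach space renorming theory}, arXiv:2412.04401.

\bibitem{szent} Z.\ Szentmikl\'{o}ssy, {\em S-spaces and L-spaces
under Martin's axiom}, Colloq.\ Math.\ Soc.\ J\'{a}nos Bolyai
\textbf{23}, North-Holland, Amsterdam, 1980, 1139--1145.

\bibitem{talagrand} M.\ Talagrand, {\em Renormages de quelques
$C(K)$}, Israel J.\ Math.\ \textbf{54} (1986), 327--334.

\bibitem{todorcevic} S.\ Todor\v{c}evi\'{c}, {\em Partition problems
in topology}, Contemp.\ Math.\ \textbf{84}, Amer.\ Math.\ Soc.,
Providence, 1989.

\end{thebibliography}

\end{document}
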